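\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\newcommand{\Bu}{\mathrm{Bu}}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\sd}{\operatorname{sd}}

\begin{document}

\title{\bf On clique complexes of Buchberger graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Olteanu and Welker conjectured that the clique complex of the Buchberger graph
of a monomial ideal is contractible. We disprove the conjecture and determine
all the homotopy types that occur: they are exactly those of the simply
connected finite complexes. More generally, the complexes obtained by testing
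at most $k+1$ generators at a time realize exactly the $k$-connected finite
homotopy types, already for strongly generic ideals. In $n$ variables they are
all contractible if and only if $k\geq n-1$.
\end{abstract}

\section{Introduction}

Let $I$ be a nonzero proper monomial ideal in a polynomial ring over a field,
with variables $x_1,\dots,x_n$, and let $G(I)$ be its set of minimal monomial
generators. For $F\subseteq G(I)$ let $m_F$ be the least common multiple of the
members of $F$. For a monomial $m$ let $m^-$ be the monomial obtained by
lowering each positive exponent of $m$ by one. The divisors of $m^-$ are said
to divide $m$ \emph{properly}, or \emph{strongly}.

The \emph{Buchberger complex} of $I$, introduced in \cite{OW}, is the
simplicial complex
\[
\Bu(I)=\{F\subseteq G(I):\ m_F^-\notin I\}.
\]
Its vertex set is $G(I)$, and its $1$-skeleton is the \emph{Buchberger graph}
of Miller and Sturmfels \cite[Chapter 3]{MS}. The edges of this graph index
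generators of the syzygies of $I$, that is, a set of S-pairs sufficient for
Buchberger's criterion.

The ideal $I$ is \emph{strongly generic} if no variable has the same positive
exponent in two members of $G(I)$. The \emph{Scarf complex} of $I$ consists of
the subsets $F\subseteq G(I)$ such that $m_F\neq m_{F'}$ for all $F'\neq F$.
The following results relate these objects to free resolutions.

\begin{theorem}[Bayer--Peeva--Sturmfels \cite{BPS}]
The Scarf complex of a strongly generic ideal supports its minimal free
resolution.
\end{theorem}

\begin{theorem}[Miller--Sturmfels \cite{MS}]
The Buchberger graph of a strongly generic ideal in three variables is planar
and connected.
\end{theorem}

\begin{theorem}[Olteanu--Welker \cite{OW}]\label{OWthm}
For every $I$, the complex $\Bu(I)$ is contractible and supports a free
resolution of $I$.
\end{theorem}

The clique complex of a graph has as faces the sets of pairwise adjacent
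vertices. The clique complex of the Buchberger graph contains $\Bu(I)$ and is
determined by the pairs of generators alone. The paper \cite{OW} closes with a
conjecture about it.

\begin{conjecture}[Olteanu--Welker]\label{conj}
For every $I$, the clique complex of the Buchberger graph of $I$ is
contractible.
\end{conjecture}

We treat the conjecture together with its weaker versions in which larger sets
of generators are tested. For $k\geq1$ put
\[
\Cl_k(I)=\{F\subseteq G(I):\ \text{every $F'\subseteq F$ with $|F'|\leq k+1$
belongs to $\Bu(I)$}\}.
\]
Thus $\Cl_1(I)$ is the complex of Conjecture \ref{conj}, and
$\Cl_1(I)\supseteq\Cl_2(I)\supseteq\dots\supseteq\Bu(I)$.
The main result, proved in Section 2, classifies these complexes up to
homotopy.

\begin{theorem}\label{main}
Let $k\geq1$ and let $X$ be a nonempty finite CW complex. The following are
equivalent:
\begin{enumerate}
\item[(i)] $X$ is $k$-connected;
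\item[(ii)] $X\simeq\Cl_k(I)$ for some monomial ideal $I$;
\item[(iii)] $X\simeq\Cl_1(I)=\dots=\Cl_k(I)$ for some strongly generic
monomial ideal $I$.
\end{enumerate}
\end{theorem}

The number of variables in Theorem \ref{main} depends on $X$ and $k$. In
Section 3 we find the exact point at which contractibility first fails.

\begin{proposition}\label{sharp}
Let $n,k\geq1$.
\begin{enumerate}
\item[(a)] The complex $\Cl_k(I)$ is contractible for every monomial ideal $I$
in $n$ variables if and only if $k\geq n-1$.
\item[(b)] The complex $\Cl_1(I)$ is contractible whenever $|G(I)|\leq5$, but
it is a $2$-sphere for
\[
I=(x^4,\ y^4,\ z^4,\ xy^3z^2,\ x^2yz^3,\ x^3y^2z).
\]
\end{enumerate}
\end{proposition}

The graph in (b) is the octahedron. It was already known, through Schnyder's
work \cite{Sch}, that planar triangulations arise from generic ideals in three
variables; see \cite{BPS} and \cite[Chapter 3]{MS}. This is the closest earlier
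realization result that we know. For this particular graph, our contribution
is only to observe that it refutes the conjecture and does so minimally.

Theorem \ref{main}, applied to a wedge of Moore spaces, gives:

\begin{corollary}
Let $A_2,\dots,A_d$ be finitely generated abelian groups. There is a strongly
generic ideal $I$ such that $H_i(\Cl_1(I);\mathbb Z)\cong A_i$ for
$2\leq i\leq d$ and all the other reduced homology groups vanish.
\end{corollary}

A complex that supports a free resolution is acyclic over the ground field
\cite{BPS}. Hence the choice $X=S^{k+1}$ gives:

\begin{corollary}
For every $k\geq1$ there is a strongly generic ideal $I$ such that none of
$\Cl_1(I),\dots,\Cl_k(I)$ supports a free resolution of $I$, over any field.
\end{corollary}

\section{Proof of Theorem \ref{main}}

Besides cellular and simplicial approximation, we use three standard facts.

\begin{enumerate}
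\item[(F1)] If a complex is the union of subcomplexes $A$ and $B$, and both $B$
and $A\cap B$ are contractible, then $A\hookrightarrow A\cup B$ is a homotopy
equivalence \cite[Chapter 0]{Ha}.
\item[(F2)] (Nerve theorem \cite[Theorem 10.6]{Bj}.) If a complex is covered by
finitely many subcomplexes, and all their nonempty intersections are
contractible, then it is homotopy equivalent to the nerve of the cover.
\item[(F3)] For $k\geq1$, a $k$-connected finite CW complex is homotopy
equivalent to a finite CW complex with one $0$-cell and no cells of dimensions
$1,\dots,k$. This follows from the minimal cell structures of
\cite[Proposition 4C.1]{Ha}.
\end{enumerate}

\begin{notation}
We write $Z^{(k)}$ for the $k$-skeleton of a simplicial complex $Z$, with
$Z^{(-1)}=\{\emptyset\}$. We write $\sd Z$ for its barycentric subdivision and
$v*Z$ for the cone over $Z$ with apex $v$. A complex is flag if it is the
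clique complex of its $1$-skeleton. The exponent vector of a monomial $m$ is
denoted by $e(m)$.
\end{notation}

The implication (iii)$\Rightarrow$(ii) is trivial. We prove the other two.

\begin{center}
PROOF THAT (ii) IMPLIES (i)
\end{center}

The complexes $\Bu(I)\subseteq\Cl_k(I)$ have the same $k$-skeleton. By cellular
approximation, a map $S^j\to\Cl_k(I)$ with $j\leq k$ is homotopic to a map into
$\Bu(I)$. So it is enough to know that $\Bu(I)$ is contractible. This is part
of Theorem \ref{OWthm}; we include a short argument for completeness, using the
staircase surface familiar from \cite{MS}.

Let $U\subseteq\mathbb R^n_{\geq0}$ be the union of the orthants
$e(u)+\mathbb R^n_{\geq0}$, for $u\in G(I)$. Translation by $s\,e(m_{G(I)})$,
for $0\leq s\leq1$, deforms $U$ into a convex subset of itself. Hence $U$ is
contractible. The function
\[
t(a)=\min_{u\in G(I)}\ \max_{i:\,e(u)_i>0}\ \frac{e(u)_i}{a_i},
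\]
where division by zero gives $+\infty$, is continuous on $U$ and takes values
in $(0,1]$. The map $a\mapsto t(a)a$ retracts $U$ onto
$B=\{a\in U:t(a)=1\}$, so $B$ is contractible too.

A point $a\in U$ lies outside $B$ exactly when some $u\in G(I)$ satisfies
$e(u)_i<a_i$ for all $i$ with $e(u)_i>0$. This has two consequences. First, if
$a\in B$, $a'\in U$ and $a'\leq a$ coordinatewise, then $a'\in B$. Second, for
nonempty $F\subseteq G(I)$, we have $e(m_F)\in B$ if and only if $F\in\Bu(I)$.

Cover $B$ by the closed polyhedral sets $B_u=\{a\in B:a\geq e(u)\}$. They are
subcomplexes of a suitable triangulation of $B$. By the two consequences above,
$\bigcap_{u\in F}B_u$ is nonempty exactly when $F\in\Bu(I)$, and in that case
it is star-shaped about $e(m_F)$. Now (F2) gives $\Bu(I)\simeq B$.

\begin{center}
PROOF THAT (i) IMPLIES (iii)
\end{center}

There are three steps. We first find a flag model of $X$ whose $k$-skeleton
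lies in a contractible subcomplex. We then enlarge the model so that its
$k$-skeleton is covered by the stars of the vertices of a single simplex.
Finally, a cyclic order on these vertices produces the exponents of the
generators of $I$.

In the first step we add one vertex at a time, and require of its link the same
property one dimension lower. Inductions on links of this kind are standard;
see \cite{Bj}, and \cite{Ru} for their use in computing syzygies.

\begin{definition}
Let $k\geq-1$. A finite simplicial complex $Z$ is $k$-spanned if it has a
contractible subcomplex $T$ with $Z^{(k)}\subseteq T\subseteq Z^{(k+1)}$.
\end{definition}

Thus $Z$ is $(-1)$-spanned when it has a vertex, and $0$-spanned when it has a
spanning tree.

\begin{lemma}\label{span}
Let $k\geq-1$.
\begin{enumerate}
\item[(a)] Every cone is $k$-spanned.
\item[(b)] The boundary of a simplex of dimension at least $k+2$ is
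$k$-spanned.
\item[(c)] Let $k\geq0$, let $Z$ be $k$-spanned, and let $L\subseteq Z$ be a
$(k-1)$-spanned subcomplex. If $v$ is a new vertex, then $Z\cup(v*L)$ is
$k$-spanned.
\item[(d)] If $Z$ is $k$-spanned, so is $\sd Z$.
\end{enumerate}
\end{lemma}

{\it Proof.}
(a) For the cone $v*L$ take $T=v*L^{(k)}$.

(b) Let $v$ be a vertex and let $\rho$ be the opposite facet. Since
$\dim\rho\geq k+1$, the cone $T=v*\rho^{(k)}$ lies in the boundary. It has
dimension $k+1$ and contains all faces of dimension at most $k$.

(c) Let $T\subseteq Z$ and $T'\subseteq L$ be subcomplexes as in the
definition. Then $T'\subseteq L^{(k)}\subseteq T$, so $T\cup(v*T')$ is
contractible by (F1). It has dimension at most $k+1$. It contains
$Z^{(k)}\cup(v*L^{(k-1)})$, which is the $k$-skeleton of $Z\cup(v*L)$.

(d) We use induction on $k$, the case $k=-1$ being clear. Let $k\geq0$ and let
$T\subseteq Z$ be as in the definition. The complex $\sd T$ is contractible of
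dimension at most $k+1$, hence $k$-spanned. We obtain $\sd Z$ from it by adding
the barycenters of the faces $\tau\in Z\setminus T$, in order of increasing
dimension. Each addition attaches a cone over $\sd\partial\tau$. Since
$\dim\tau\geq k+1$, this complex is $(k-1)$-spanned by (b) and the induction
hypothesis. So (c) applies at every step.
\hfill$\square$

\begin{lemma}\label{model}
Let $k\geq1$. Every $k$-connected finite CW complex is homotopy equivalent to a
$k$-spanned flag complex.
\end{lemma}

{\it Proof.}
Barycentric subdivisions are flag, so by Lemma \ref{span}(d) it suffices to
find a $k$-spanned model. A point is $k$-spanned. By (F3) and induction on the
number of cells, it is enough to prove the following: if $Z$ is $k$-spanned,
$d\geq k+1$, and $f:S^{d-1}\to Z$ is continuous, then $Z\cup_fD^d$ has a
$k$-spanned model.

Choose a simplicial map $g:\Sigma\to Z$ homotopic to $f$, where $\Sigma$ is an
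iterated barycentric subdivision of the boundary of a $d$-simplex. By Lemma
\ref{span}(b) and (d), $\Sigma$ is $(k-1)$-spanned. On the disjoint union of
the two vertex sets, let $W$ be the complex generated by $Z$ and the simplices
$\sigma\cup g(\sigma)$, for $\sigma\in\Sigma$.

The complex $Z$ is an induced subcomplex of $W$. Pass from $Z$ to $W$ through
induced subcomplexes, adding the vertices of $\Sigma$ one at a time. A face of
$W$ containing a vertex $s$ of $\Sigma$ remains a face when $g(s)$ is added to
it. Therefore the link of $s$, at the moment $s$ is added, is a cone with apex
$g(s)$. By Lemma \ref{span}(a) and (c), $W$ is $k$-spanned. By (F1),
$Z\hookrightarrow W$ is a homotopy equivalence.

The inclusion $\Sigma\hookrightarrow W$ is homotopic to $g$, by straight
segments in the simplices $\sigma\cup g(\sigma)$. Hence
$W\cup(v*\Sigma)\simeq Z\cup_fD^d$ for a new vertex $v$. This complex is
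$k$-spanned by Lemma \ref{span}(c).
\hfill$\square$

\begin{definition}
A nonempty face $C$ of a complex $K$ is $k$-dominating if, for every $F\in K$
with $|F|\leq k+1$, there is $c\in C$ such that $F\cup\{c\}\in K$. The vertex
$c$ may belong to $F$.
\end{definition}

\begin{lemma}\label{dom}
Let $k\geq1$. Every $k$-spanned flag complex $Y$ is homotopy equivalent to a
finite flag complex $K$ that has at least two vertices and a $k$-dominating
face.
\end{lemma}

{\it Proof.}
Let $T\supseteq Y^{(k)}$ be a contractible subcomplex of $Y$, with facets
$\tau_1,\dots,\tau_r$. Add pairwise adjacent vertices $c_1,\dots,c_r$ to the
graph of $Y$, and join $c_i$ to the vertices of $\tau_i$. Let $K$ be the clique
complex of the resulting graph. Let $N_i$ be the closed star of $c_i$ in $K$,
and put $N=N_1\cup\dots\cup N_r$.

Since $Y$ is flag, the faces of $K$ containing no $c_i$ are exactly the faces
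of $Y$. Hence $K=Y\cup N$. A face of $Y$ lies in $N_i$ exactly when it is
contained in $\tau_i$. Hence $Y\cap N=T$.

Let $J\subseteq\{1,\dots,r\}$ be nonempty. Since $K$ is flag and the $c_i$ are
pairwise adjacent, $\bigcap_{i\in J}N_i$ is the closed star of the face
$\{c_i:i\in J\}$. In particular it is a nonempty cone. By (F2), $N$ is homotopy
equivalent to a simplex. Now (F1) gives $K\simeq Y$.

A face of $K$ with at most $k+1$ vertices either contains some $c_i$ or lies in
$Y^{(k)}\subseteq T$. In both cases it lies in $N$. Thus $\{c_1,\dots,c_r\}$ is
$k$-dominating.
\hfill$\square$

\begin{lemma}\label{ideal}
Let $k\geq1$ and let $K$ be a finite flag complex that has at least two
vertices and a $k$-dominating face. There is a strongly generic ideal $I$, with
$G(I)$ indexed by the vertices of $K$, such that $\Bu(I)^{(k)}=K^{(k)}$.
\end{lemma}

{\it Proof.}
Let $V$ be the vertex set and let $C=\{c_1,\dots,c_r\}$ be a $k$-dominating
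face, with indices taken modulo $r$. Introduce one variable $x_F$ for each
nonempty face $F$ of $K^{(k)}$.

For each such $F$ choose $i=i(F)$ with $F\cup\{c_i\}\in K$. Write down the list
\[
c_i,\ c_{i+1},\ \dots,\ c_{i+r-1},\ \text{then the vertices of $V\setminus C$
in any order},
\]
and delete from it the members of $F$. Put $a_F(v)=0$ for $v\in F$. For
$v\notin F$, let $a_F(v)\geq1$ be the position of $v$ in the remaining list.
Define
\[
\mu_v=\prod_Fx_F^{a_F(v)},\qquad I=(\mu_v:v\in V).
\]
If $u\neq v$, then $x_{\{v\}}$ divides $\mu_u$ and does not divide $\mu_v$. So
the $\mu_v$ are distinct nonconstant monomials and generate $I$ minimally. We
identify $v$ with $\mu_v$. The positive values of each $a_F$ are distinct, so
$I$ is strongly generic.

\medskip
\underline{Every nonempty face $F$ of $K^{(k)}$ belongs to $\Bu(I)$.}
We must show that no $\mu_u$ divides $m_F^-$. If $u\notin F$, then $x_F$
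divides $\mu_u$ but not $m_F$. If $F=\{u\}$, the assertion follows from
$\mu_u\neq1$. If $u\in F$ and $|F|\geq2$, then $x_{F\setminus\{u\}}$ has the
same positive exponent in $\mu_u$ and in $m_F$. Its exponent in $m_F^-$ is
therefore too small.

\medskip
\underline{No nonedge of $K$ belongs to $\Bu(I)$.}
For a nonedge $\{v,w\}$ it suffices to find one vertex $u$ such that
\begin{equation}\label{block}
a_F(u)<\max\{a_F(v),a_F(w)\}\qquad\text{for every variable }x_F.
\end{equation}
Indeed, $\mu_u$ then divides $m_{\{v,w\}}^-$. By construction,
\begin{equation}\label{late}
a_F(c)<a_F(y)\qquad\text{for all }c\in C\text{ and }y\in V\setminus(C\cup F).
\end{equation}
Since $C$ is a face, we may assume $w\notin C$.

Suppose first that $v\notin C$, and take $u=c_1$. No face $F$ contains both $v$
and $w$, so (\ref{block}) follows from (\ref{late}).

Suppose next that $v=c_j$, and take $u=c_{j-1}$. If $w\notin F$, then
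(\ref{block}) again follows from (\ref{late}). Let $w\in F$. The face
$F\cup\{c_{i(F)}\}$ contains $w$, so it does not contain $c_j$. Thus
$c_j\notin F$ and $j\not\equiv i(F)$ modulo $r$. Consequently $c_{j-1}$
precedes $c_j$ in the list for $F$, and $c_j$ is not deleted. Whether or not
$c_{j-1}$ is deleted, we get $a_F(c_{j-1})<a_F(c_j)$. This proves
(\ref{block}).

\medskip
As $K$ is flag, every nonface of $K$ contains a nonedge. We have therefore
shown $K^{(k)}\subseteq\Bu(I)\subseteq K$, which proves the lemma.
\hfill$\square$

\medskip
Now let $X$ be $k$-connected. Lemmas \ref{model} and \ref{dom} give a flag
complex $K\simeq X$ to which Lemma \ref{ideal} applies. Let $I$ be the
resulting ideal and let $1\leq j\leq k$. A set belongs to $\Cl_j(I)$ exactly
when all its subsets with at most $j+1$ elements belong to $K$. Since $K$ is
flag, this means $\Cl_j(I)=K$. This proves (iii) and completes the proof of
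Theorem \ref{main}.
\hfill$\square$

\section{Proof of Proposition \ref{sharp}}

Let $n\geq3$. We take indices modulo $n$, and denote by $[a]$ the residue of an
integer $a$ in $\{0,\dots,n-1\}$. Put
\[
u_i=x_i^{n+1},\qquad v_i=\prod_{j=1}^nx_j^{\,1+[i-j]},\qquad
I_n=(u_1,\dots,u_n,v_1,\dots,v_n).
\]
The $v_i$ are distinct, have the same degree, and involve every variable with
exponent at most $n$. So these $2n$ monomials generate $I_n$ minimally. The
ideal is strongly generic and Artinian.

Let $O_n$ be the flag complex on $G(I_n)$ whose only nonedges are the pairs
$\{u_i,v_i\}$. It is the boundary of the $n$-dimensional cross-polytope, hence
an $(n-1)$-sphere.

\begin{lemma}\label{cross}
The faces of $\Bu(I_n)$ are exactly the faces of $O_n$ other than the facet
$\{u_1,\dots,u_n\}$.
\end{lemma}

{\it Proof.}
We have $m_{\{u_i,v_i\}}^-=v_{i-1}$, so $\Bu(I_n)\subseteq O_n$. We also have
$m_{\{u_1,\dots,u_n\}}^-=(x_1\cdots x_n)^n\in I_n$.

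Every other face of $O_n$ is contained in a facet
\[
F=\{v_i:i\in J\}\cup\{u_i:i\notin J\},\qquad J\neq\emptyset.
\]
It remains to show that $m_F^-\notin I_n$ for such an $F$. All exponents of
$m_F^-$ are at most $n$, so no $u_l$ divides it.

Given $l$, let $j$ be the first member of $J$ in the sequence
$l+1,l+2,\dots,l+n$. Then $[i-j]\leq[l-j]$ for all $i\in J$. Since
$u_j\notin F$, the exponent of $x_j$ in $m_F^-$ is
\[
\max_{i\in J}\,[i-j]\leq[l-j].
\]
Its exponent in $v_l$ is $1+[l-j]$. Hence $v_l$ does not divide $m_F^-$.
\hfill$\square$

\begin{example}
The ideal $I_3$ is the one displayed in Proposition \ref{sharp}(b). Up to
cyclic symmetry it has five pairs of generators:
\[
\begin{array}{c|ccccc}
F&\{u_1,u_2\}&\{u_1,v_2\}&\{u_1,v_3\}&\{v_1,v_2\}&\{u_1,v_1\}\\ \hline
m_F^-&x^3y^3&x^3z^2&x^3y&xy^2z^2&x^3y^2z
\end{array}
\]
Only the last monomial lies in $I_3$. So the Buchberger graph is the
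octahedron, and its clique complex is a $2$-sphere.
\end{example}

{\it Proof of Proposition \ref{sharp}.}
(a) Every nonempty $F\subseteq G(I)$ has a subset $F'$ with $|F'|\leq n$ and
$m_{F'}=m_F$: for each variable, choose a member of $F$ in which its exponent
is largest. Hence $\Cl_k(I)=\Bu(I)$ for $k\geq n-1$, and this complex is
contractible.

If $1\leq k\leq n-2$, then $\Bu(I_n)$ and $O_n$ have the same $k$-skeleton by
Lemma \ref{cross}. Since $O_n$ is flag, $\Cl_k(I_n)=O_n$, which is a sphere.

(b) The second assertion is the case $n=3$, $k=1$ of the preceding argument.
For the first, let $|G(I)|\leq5$ and put $K=\Cl_1(I)$. If some vertex is
adjacent to all the others, then $K$ is a cone.

Otherwise, the link of a vertex in any induced subcomplex of $K$ is a flag
complex on at most three vertices. Such a link has no homology in positive
degrees. Adding the vertices of $K$ one at a time, the Mayer--Vietoris sequence
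gives $H_i(K;\mathbb Z)=0$ for all $i\geq2$. By Theorem \ref{main}, $K$ is
simply connected. It is therefore contractible, by the theorems of Hurewicz and
Whitehead.
\hfill$\square$

\end{document}
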